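\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Two-Sided Bounds on Mound Coarsening\\ in Unstable Epitaxial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The known exponent inequalities for unstable epitaxy limit how fast mounds can grow. We prove inequalities in the opposite direction. For the standard model without slope selection, on a square lattice and with arbitrarily weak shot noise, the slope and the lateral size grow at least as $t^{1/6}$ and the width at least as $t^{1/3}$, up to logarithms. The exponents therefore obey $1/6\le\alpha\le1/4$, $1/3\le\beta\le1/2$ and $3\le z\le6$. The bounds hold at every late time, uniformly in the system size, and require no scaling hypothesis. For the noiseless continuum equation we show that $\beta\le1/2$ is the optimal general bound on the width, even in the presence of slope selection.
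\end{abstract}

\section{Introduction}

A crystal grown from a molecular beam often fails to stay flat. Barriers at step edges \cite{ES} keep adatoms on the terraces where they land. The resulting uphill current \cite{Villain} builds mounds, which subsequently merge. One describes the late stage by power laws for the lateral size $\xi\sim t^{1/z}$, the slope $s\sim t^\alpha$ and the surface width $w\sim t^\beta$.

Rost and Krug \cite{RK} derived inequalities for these exponents from a continuum equation. They found $\beta\le1/2$ without further assumptions. Assuming dynamic scaling and stability of the mounds against step meandering, they obtained $z\ge4$ and corresponding upper bounds on $\alpha$ and $\beta$. For the standard current without slope selection \cite{Johnson}, simulations and scaling arguments give $z=4$, $\alpha=1/4$, $\beta=1/2$ \cite{RK,Gol}. With slope selection the accepted law is now $w\sim\xi\sim t^{1/3}$ \cite{MG}.

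The rigorous theory is one-sided. Using the method of Kohn and Otto \cite{KO}, Kohn and Yan \cite{KY} proved that with slope selection the time-averaged energy decays no faster than $t^{-1/3}$. Their argument does not bound the width by $t^{1/3}$. Without slope selection, Li and Liu \cite{LL} proved that the width is $O(t^{1/2})$, the averaged slope is $O(t^{1/4})$, and the averaged energy falls at most logarithmically. None of these results shows that coarsening takes place. In fact no lower bound can hold for all solutions of the noiseless equation, since it has stationary periodic patterns. The case for perpetual coarsening rests on simulations, on the phase instability of periodic patterns \cite{BMP}, and on scaling estimates of the effect of noise \cite{TSV}.

The aim of this article is to prove that any amount of shot noise forces power law coarsening, and to determine how fast the width can grow without noise. Section 2 introduces the models and the elementary upper bounds. Section 3 derives the main result, the two-sided inequalities (\ref{main1})--(\ref{main3}). In Section 4 we construct noiseless solutions whose width grows as $t^{1/2}$ up to logarithms. Section 5 discusses what remains open.

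\section{Growth Equation and Upper Bounds}

In rescaled units and in the comoving frame, the height above a periodic two-dimensional substrate satisfies
\begin{equation}\label{pde}
\partial_t h=-\Delta^2h-\nabla\cdot\big[f(|\nabla h|^2)\nabla h\big].
\end{equation}
As in \cite{RK} we consider
\[
f(u^2)=\frac1{1+|u|^{1+\gamma}},\quad\gamma\ge1\quad[\text{model (i)}],
\qquad f(u^2)=1-u^2\quad[\text{model (ii)}].
\]
The standard model without slope selection is (i) with $\gamma=1$. Solutions exist for all times; see \cite{LL0}, and note that the current of model (i) is globally Lipschitz.

Brackets denote the average over space, and over the noise when it is present. With $\bar h$ the spatial mean, we set
\[
w^2=\av{(h-\bar h)^2},\qquad s^2=\av{|\nabla h|^2},\qquad
\kappa^2=\av{(\Delta h)^2},\qquad \xi=w/s .
\]
The height correlation function obeys $G(x)\ge w^2-\frac12s^2|x|^2$. Lower bounds on $\xi$ therefore apply also to the first zero of $G$, which is the length used in \cite{RK}. Integration by parts gives
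\begin{equation}\label{interp}
s^2\le w\kappa .
\end{equation}
The letters $c$ and $C$ denote positive constants that depend only on $f$.

Equation (\ref{pde}) decreases the energy $E=\frac12\kappa^2+\av{W(\nabla h)}$, where the gradient of $W(u)$ is $-f(|u|^2)u$. The width evolves according to
\begin{equation}\label{width}
\tfrac12\partial_tw^2=-\kappa^2+\av{|\nabla h|^2f(|\nabla h|^2)}\le1-\kappa^2 ,
\end{equation}
which is the origin of the bound $\beta\le1/2$.

For model (i) with $\gamma>1$, the strategy of \cite{KO} gives a rigorous, time-averaged form of the stronger inequalities of \cite{RK}. Normalize $W(\infty)=0$, so that $W(u)$ is comparable to $(1+|u|^2)^{(1-\gamma)/2}$. Suppose $w(0)\le1$ and put $I(t)=1+\int_0^tE$. Then (\ref{width}) gives $w^2\le CI$, Jensen's inequality gives $E\ge c(1+s^2)^{(1-\gamma)/2}$, and (\ref{interp}) gives $s^4\le CIE$. Hence $\dot I=E\ge cI^{-(\gamma-1)/(\gamma+3)}$, and for $t\ge C$
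\begin{equation}\label{avg}
\frac1t\int_0^tE\,dt'\ \ge\ c\,t^{-(\gamma-1)/(2+2\gamma)} .
\end{equation}
If $E\sim s^{1-\gamma}$, this is the inequality $\alpha\le1/(2+2\gamma)$ of \cite{RK}.

\section{Exponent Inequalities with Shot Noise}

We now take model (i) with $\gamma=1$ and restore the fluctuations of the beam. White noise requires a short distance cutoff, because the nonlinear current vanishes when the cutoff is removed \cite{BR}. We use the lattice $(\mathbb Z/N\mathbb Z)^2$, with
\[
\nabla_ih(x)=h(x+e_i)-h(x),\qquad \nabla_i^*h(x)=h(x-e_i)-h(x),\qquad
\Delta=-\textstyle\sum_i\nabla_i^*\nabla_i .
\]
Let $D$ denote differentiation with respect to the vector $h\in\mathbb R^{N^2}$. The growth equation becomes
\begin{equation}\label{sde}
dh=-DH\,dt+\sqrt{2\eps}\,dB,\qquad
H=\frac12\sum_x\big[(\Delta h)^2-\log(1+|\nabla h|^2)\big],
\end{equation}
with an independent Brownian motion at each site and $0<\eps\le1$. The initial surface is arbitrary, subject to $w(0)\le1$ and $\bar h(0)=0$. We assume $N\ge t$ to exclude saturation. All constants in this section are absolute.

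Shifting the initial surface by a uniformly random lattice vector changes none of the averages. We may therefore assume that the law of $h$ is translation invariant, and read brackets as expectations.

The argument has three parts. We bound the dissipation of free energy from below in terms of unstable directions of $H$. We then show that surfaces of moderate slope and curvature have many such directions. The free energy must therefore keep falling, which is possible only if the slope grows.

\medskip\noindent
{\em Free energy.} The drift in (\ref{sde}) is a linear map plus a bounded function with bounded derivatives. For $t>0$ the law of $h$ thus has a smooth, positive, rapidly decaying density $\rho$ of finite Fisher information, which justifies the integrations by parts below. Define
\[
\Sigma=-N^{-2}\av{\log\rho},\qquad F=E-\eps\Sigma,\qquad X=DH+\eps D\log\rho .
\]
Here $E=N^{-2}\av H=\frac12\kappa^2-\Lambda$, with $\Lambda=\frac12\av{\log(1+|\nabla h|^2)}$. The Fokker--Planck equation $\partial_t\rho=\dv(\rho X)$ yields the usual dissipation identity
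\begin{equation}\label{diss}
-\dot F=\mathcal D\equiv\av{X(x)^2},
\end{equation}
where $x$ is any site.

By It\^o's formula the noise adds at most $\eps$ to the right hand side of (\ref{width}), so
\begin{equation}\label{ito}
w(t)^2+2\int_0^t\kappa^2\,dt'\le1+4t .
\end{equation}

Next we bound the entropy. The map $h\mapsto-\Delta h+\bar h$ has as its determinant the product of the nonzero eigenvalues of $-\Delta$. This is a positive integer, so the map does not lower the entropy. Each component of the image has mean square $\kappa^2+2\eps t/N^2\le\kappa^2+1$. Comparison with independent Gaussians gives
\begin{equation}\label{entropy}
\Sigma\le\tfrac12\log\big[2\pi e(1+\kappa^2)\big].
\end{equation}
For a lower bound we use Stam's inequality \cite{Stam}, which states that $N^{-2}\av{|D\log\rho|^2}\ge2\pi e\,e^{-2\Sigma}$. It implies
\[
\dot\Sigma=N^{-2}\av{\eps|D\log\rho|^2-\tr D^2H}\ge2\pi e\,\eps\,e^{-2\Sigma}-C .
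\]
This is a linear differential inequality for $e^{2\Sigma}$, and shows that $e^{2\Sigma}\ge c\eps$ from time $1$ on. Since $\eps\log\eps$ is bounded, there is a constant $C_0$ such that at these times
\begin{equation}\label{sandwich}
\tfrac14\kappa^2-\Lambda-C_0\ \le\ F\ \le\ \tfrac12\kappa^2-\Lambda+C_0 .
\end{equation}
On the lattice $\kappa\le8w$, so in particular $F(1)\le C$.

\medskip\noindent
{\em Dissipation from unstable directions.} Let $v(h)$ be a smooth vector field on $\mathbb R^{N^2}$, bounded together with its derivatives. Write $D_v=v\cdot D$ and $\delta v=DH\cdot v-\eps\dv v$. Integration by parts gives $\av{X\cdot v}=\av{\delta v}$. Applied to the field $Yv$ with $Y=\delta v$, it gives $\av{Y\,X\cdot v}=\av{Y^2-\eps D_vY}$. Therefore
\[
0\le\av{(X\cdot v-2Y)^2}=\av{(X\cdot v)^2}+4\eps\av{D_vY}.
\]
Direct differentiation shows that $D_vY=D^2H(v,v)+\delta(D_vv)+\eps\tr[(Dv)^2]$. We obtain
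\begin{equation}\label{bochner}
\av{(X\cdot v)^2}\ \ge\ -4\eps\,\big\langle D^2H(v,v)+X\cdot D_vv+\eps\tr[(Dv)^2]\big\rangle .
\end{equation}
This computation is a nonequilibrium variant of the Bochner identity for the Witten Laplacian \cite{Witten}.

\medskip\noindent
{\em Construction of unstable directions.} Let $M$ exceed a sufficiently large absolute constant, and suppose that at some instant
\begin{equation}\label{hyp}
\kappa^2\le5,\qquad\Lambda\le M-1,\qquad N\ge e^{4M}.
\end{equation}
We introduce the scales
\[
S=e^M,\qquad\theta=M^{-3},\qquad R=M^3S,\qquad r=R^3\le N/10 .
\]
Identify the plane with $\mathbb C$, extend $h$ periodically to $\mathbb Z^2$, and put
\[
u=\nabla_1h+i\nabla_2h,\quad q=\frac1{1+|u|^2},\quad
\partial=\tfrac12(\nabla_1-i\nabla_2),\quad\bar\partial=\tfrac12(\nabla_1+i\nabla_2).
\]
By Markov's inequality and (\ref{hyp}), $|u|\le S$ with probability at least $1/M$. Hence
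\begin{equation}\label{markov}
\av{(S^2+|u|^2)^{-1}}\ge(2MS^2)^{-1}.
\end{equation}
The second variation of $H$ is
\[
D^2H(v,v)=\sum_x\big[(\Delta v)^2+a_{ij}\nabla_iv\nabla_jv\big],\qquad
a_{ij}=-q\delta_{ij}+2q^2u_iu_j ,
\]
with summation over $i,j$. Note that $|a_{ij}|\le q$ and $\tr a=-2q^2$. An isotropic family of perturbations sees only the trace, which is negative but small. To gain more we distort such a family so that it favors modulations along the steps, the direction of the meandering instability \cite{BZ}. The distortion is a lattice version of the first order solution of the Beltrami equation \cite{Ahlfors}.

Let $\Gamma$ be the fundamental solution of $\Delta$ on $\mathbb Z^2$. It satisfies $\Gamma(x)=(2\pi)^{-1}\log|x|+\text{const}+O(|x|^{-2})$ \cite{Lawler}. The kernel $K=-2(\nabla_1^*-i\nabla_2^*)\Gamma$ therefore obeys
\begin{equation}\label{kernel}
|K(x)|\le C(1+|x|)^{-1},\qquad|\nabla K(x)|\le C(1+|x|)^{-2}.
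\end{equation}
Choose a cutoff $0\le\zeta\le1$ with $\zeta=1$ for $|x|\le r/2$, $\zeta=0$ for $|x|\ge r$, and $|\nabla\zeta|\le C/r$. Define
\[
\nu=-\theta\zeta\,\frac{u^2}{S^2+|u|^2},\qquad\Phi(x)=x+(K*\nu)(x).
\]
Then $|\nu|\le\theta$, and the derivative of $\nu$ with respect to $u$ is at most $C\theta/S$. From (\ref{kernel}),
\begin{equation}\label{bilip}
|\Phi-x|\le C\theta r,\qquad|\nabla(\Phi-x)|\le C\theta\log r\le CM^{-2}.
\end{equation}
Thus, for every $h$, the map $\Phi$ changes distances by at most a factor $2$.

We need to know that $\Delta\Phi$ and $b=\bar\partial\Phi-\nu$ are small. The first equals $-2(\nabla_1^*-i\nabla_2^*)\nu$. The second equals $i(\nabla_1\nabla_2^*-\nabla_2\nabla_1^*)\Gamma*\nu$. With $d_j=e^{ik_j}-1$, its Fourier multiplier has modulus
\[
\frac{|d_1\bar d_2-d_2\bar d_1|}{|d|^2}=\frac{|d_1d_2(\bar d_1-\bar d_2)|}{|d|^2}\le|d| .
\]
Both are therefore bounded in $\ell^2$ by a multiple of $\nabla\nu$. Summation by parts gives $\av{|\nabla u|^2}=\kappa^2\le5$, so
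\begin{equation}\label{errors}
\sum_x\av{|\Delta\Phi|^2+|b|^2}\le Cr^2\theta^2(S^{-2}+r^{-2})\le Cr^2M^{-6}S^{-2}.
\end{equation}

Fix a smooth radial function $\psi$ supported in the unit disc, whose gradient $\psi'$ is normalized by $\int\psi_i'\psi_j'=\delta_{ij}$. Our vector fields are
\[
v_y(x)=\psi\Big(\frac{\Phi(x)-y}R\Big),\qquad y\in\mathbb R^2,\quad|y|\le2r .
\]
They depend on $h$ through $\Phi$, and are admissible in (\ref{bochner}). The quantities $v_y$, $\nabla v_y$ and $\Delta v_y$ vanish at $x$ unless $|\Phi(x)-y|\le2R$. They are thus supported in $\Omega=\{|x|\le3r\}$, which we regard as part of the periodic lattice. Integrals over $y$ will run over $|y|\le2r$.

Put $p_i=\nabla_i\Phi(x)$, viewed as a vector in the plane. Taylor's formula gives
\[
\nabla_iv_y=R^{-1}p_i\cdot\psi'+O(R^{-2}),\qquad
\Delta v_y=R^{-1}\Delta\Phi\cdot\psi'+O(R^{-2}).
\]
Hence $\int(\Delta v_y)^2dy\le C(|\Delta\Phi|^2+R^{-2})$ at every site. At the interior sites, defined by $|\Phi(x)|\le2r-2R$, we have
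\begin{equation}\label{metric}
\int\nabla_iv_y\nabla_jv_y\,dy=p_i\cdot p_j+O(R^{-1}).
\end{equation}
The interior sites include the support of $\zeta$. The integral (\ref{metric}) is nonzero at only $O(rR)$ other sites, and it is $O(1)$ there.

Inserting $p_1=\partial\Phi+\bar\partial\Phi$ and $p_2=i(\partial\Phi-\bar\partial\Phi)$, one finds the identity
\begin{equation}\label{conformal}
a_{ij}\,p_i\cdot p_j=-2q^2\big(|\partial\Phi|^2+|\bar\partial\Phi|^2\big)
+4q^2\,\mathrm{Re}\big(\overline{\partial\Phi}\;\bar\partial\Phi\;\bar u^2\big).
\end{equation}
Here $\partial\Phi=1+O(M^{-2})$ and $\bar\partial\Phi=\nu+b$. By construction $q^2\nu\bar u^2=-\theta\zeta(1-q)^2/(S^2+|u|^2)$ is real and nonpositive. At an interior site it follows that
\begin{align*}
\int a_{ij}\nabla_iv_y\nabla_jv_y\,dy
&\le-\tfrac32q^2-\frac{2\theta\zeta(1-q)^2}{S^2+|u|^2}+Cq\,(|b|+R^{-1})\\
&\le-\frac{\theta\zeta}{2(S^2+|u|^2)}+C(|b|^2+R^{-2}).
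\end{align*}
In the second line we used Young's inequality and $q^2+(1-q)^2\ge\frac12$. Now sum over $x$ and average. By (\ref{markov}) the negative term contributes at most $-cr^2M^{-4}S^{-2}$. By (\ref{errors}) and $rR=r^2R^{-2}=r^2M^{-6}S^{-2}$, all other terms are smaller by a factor $O(M^{-2})$. Thus
\begin{equation}\label{unstable}
\int\av{D^2H(v_y,v_y)}\,dy\le-c\,r^2M^{-4}S^{-2}.
\end{equation}

It remains to estimate the other terms of (\ref{bochner}). Let $\Omega_y=\{x:|\Phi(x)-y|\le R\}$. This set has diameter at most $4R$, and a given site belongs to it for a set of $y$ of area at most $\pi R^2$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{t1}
\int\av{(X\cdot v_y)^2}\,dy\le CR^4\sum_{x\in\Omega}\av{X(x)^2}\le Cr^2R^4\mathcal D .
\end{equation}
A single height $h(x')$ enters $\nu$ at no more than three sites. For $x'\in\Omega$, (\ref{kernel}) then implies
\[
\Big|\frac{\partial v_y(x)}{\partial h(x')}\Big|\le\frac{C\theta}{RS}\,\frac{\mathbf 1_{\Omega_y}(x)}{1+|x-x'|}.
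\]
In both $\tr[(Dv_y)^2]$ and $D_{v_y}v_y$ only sites $x,x'\in\Omega_y$ contribute. Consequently $|\tr[(Dv_y)^2]|\le C\theta^2S^{-2}\log R$ and $|D_{v_y}v_y|\le C\theta S^{-1}\mathbf 1_{\Omega_y}$. Therefore
\begin{align}
\eps^2\int\av{|\tr[(Dv_y)^2]|}\,dy&\le C\eps^2r^2M^{-5}S^{-2},\label{t2}\\
\eps\int\av{|X\cdot D_{v_y}v_y|}\,dy&\le C\eps r^2\frac{\theta R^2}S\sqrt{\mathcal D}
\le r^2\big(R^4\mathcal D+C\eps^2M^{-6}S^{-2}\big).\label{t3}
\end{align}
We integrate (\ref{bochner}) over $y$ and insert (\ref{unstable})--(\ref{t3}). Since $\eps\le1$, the result is $CR^4\mathcal D\ge\eps S^{-2}(cM^{-4}-CM^{-5})$. We have shown that (\ref{hyp}) implies
\begin{equation}\label{key}
\mathcal D\ \ge\ c\,\eps\,M^{-16}e^{-6M}.
\end{equation}

\medskip\noindent
{\em Integration in time.} Define
\begin{equation}\label{ell}
\ell=\frac{(\eps t)^{1/6}}{(\log\eps t)^3}.
\end{equation}
We claim that, once $\eps t$ exceeds an absolute constant,
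\begin{equation}\label{claim}
F(t)\le-\log\ell-C_0-1 .
\end{equation}
Suppose this fails, and take $M=\log\ell+2C_0+5$. Then $e^{4M}\le t\le N$. By (\ref{ito}), $\kappa^2\le5$ on a subset of $[1,t]$ of measure at least $t/2$. Since $F$ decreases, (\ref{sandwich}) gives $\Lambda\le\frac52+C_0-F(t)\le M-1$ on that subset. So (\ref{key}) applies there, and (\ref{diss}) yields
\[
C+\log\ell\ \ge\ F(1)-F(t)\ \ge\ c\,\eps t\,M^{-16}e^{-6M}\ \ge\ c\,(\log\eps t)^2 .
\]
This is impossible for large $\eps t$, which proves (\ref{claim}).

Jensen's inequality, (\ref{sandwich}) and (\ref{claim}) now give
\begin{equation}\label{jensen}
\tfrac12\log(1+s^2)\ge\Lambda\ge\log\ell+1+\tfrac14\kappa^2 .
\end{equation}
Since $\ell\ge1$ and $e^{\kappa^2/4}\ge\max(1,\kappa)$, we get $s\ge\ell\max(1,\kappa)$. By (\ref{interp}), $\xi\ge s/\kappa\ge\ell$, and so $w=s\xi\ge\ell^2$.

For the upper bounds, (\ref{ito}) gives $w^2\le5t$. From (\ref{jensen}) and (\ref{interp}) we have $\frac14\kappa^2\le\Lambda\le\frac12\log(1+w\kappa)$. Hence $\kappa^2\le C\log t$ and $s^4\le Ct\log t$. The energy is bounded below by $\frac12\kappa^2-\frac12\log(1+w\kappa)$, and above through $E=F+\eps\Sigma$, (\ref{entropy}) and (\ref{claim}).

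We collect the results of this section. {\em There is an absolute constant $C$ such that every solution of (\ref{sde}) with $0<\eps\le1$ and $w(0)\le1$ satisfies, at all times $C/\eps\le t\le N$,}
\begin{gather}
\ell\le s\le C(t\log t)^{1/4},\label{main1}\\
\ell^2\le w\le\sqrt{5t},\qquad\ell\le\xi\le\sqrt{5t}/\ell,\label{main2}\\
-\tfrac14\log t-C\ \le\ E\ \le\ -\tfrac16\log\eps t+C\log\log t ,\label{main3}
\end{gather}
{\em with $\ell$ given by (\ref{ell}).} For fixed $\eps$, and with $N\to\infty$ taken first, any growth exponents of $s$, $w$ and $\xi$ must therefore obey
\[
\tfrac16\le\alpha\le\tfrac14,\qquad\tfrac13\le\beta\le\tfrac12,\qquad3\le z\le6 .
\]
Kinetic roughening alone cannot account for the lower bounds. Without the uphill current, (\ref{sde}) is linear and gives only $w\sim t^{1/4}$ and $s\sim(\log t)^{1/2}$.

\section{Fast Coarsening without Noise}

We return to the continuum equation (\ref{pde}) and ask whether $\beta\le1/2$ can be improved for general solutions. We treat model (ii), and model (i) with $\gamma=1,3,5,\dots$. In these cases $j(u)=uf(u^2)$ is odd and analytic, $j_3(u)=j(u)-u$ is $O(u^3)$, $j'\le1$ everywhere, and $uj''(u)\le0$ near zero.

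It suffices to consider surfaces that depend on one coordinate, for which
\begin{equation}\label{oned}
h_t+h_{xxxx}+j(h_x)_x=0 .
\end{equation}
A small ripple of wavelength $2\pi L$ reaches a height of order $L$ in a time of order $L^2\log L$. The difficulty is that it generates short waves, which grow much faster. We show that these can be cancelled by an adjustment of the initial surface.

\medskip\noindent
{\em An approximate solution.} Let $T$ be large and define $L$ by $T=2L^2\log T$. For $1\le|m|\le L/2$ put $\lambda_m=m^2(1-m^2/L^2)\ge\frac34m^2$, and let $\lambda=\lambda_1$. We use the variables $\vartheta=x/L$ and $\tau=(T-t)/L^2$, so that time runs backwards. Truncated to these Fourier modes, the equation for the slope $U$ with $U|_{\tau=0}=\eta\sin\vartheta$ reads
\begin{equation}\label{duhamel}
\hat U_m(\tau)=e^{-\lambda_m\tau}\hat U_m(0)
-m^2\int_0^\tau e^{-\lambda_m(\tau-\sigma)}\,\widehat{j_3(U)}_m(\sigma)\,d\sigma .
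\end{equation}
We solve it among real odd functions of $\vartheta$, in the norm
\[
\|U\|=\sum_me^{|m|}\sup_{\tau\ge0}e^{\lambda\tau}|\hat U_m(\tau)| .
\]
For small $\|U\|$ the power series of $j_3$ gives
\begin{equation}\label{cubic}
\sum_{m\in\mathbb Z}e^{|m|}\sup_{\tau\ge0}e^{3\lambda\tau}|\widehat{j_3(U)}_m|\le C\|U\|^3,
\end{equation}
together with the corresponding Lipschitz bound. Moreover
\[
m^2\int_0^\tau e^{-\lambda_m(\tau-\sigma)-3\lambda\sigma}d\sigma\le2e^{-\lambda\tau}.
\]
This is immediate for $|m|=1$, and follows from $\lambda_m-\lambda\ge m^2/2$ otherwise. For a small constant $\eta$, independent of $L$, the contraction principle thus yields a solution with $\|U-\eta e^{-\lambda\tau}\sin\vartheta\|\le C\eta^3$. Using $|\sin m\vartheta|\le|m||\sin\vartheta|$ and the $\tau$-derivative of (\ref{duhamel}), we obtain
\begin{equation}\label{profile}
U=\eta e^{-\lambda\tau}\sin\vartheta\,[1+O(\eta^2)],\qquad
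-\partial_\tau U=\lambda\eta e^{-\lambda\tau}\sin\vartheta\,[1+O(\eta^2)].
\end{equation}

For $t\le T$ let $g(x,t)$ be the surface of mean zero with $g_x=U$. It solves (\ref{oned}) up to a residual $\mathcal R$, which consists of the modes $|m|>L/2$ of $j_3(g_x)_x$. By (\ref{cubic}), $|\mathcal R|\le Ce^{-L/4}$. By (\ref{profile}), $g_xg_{xt}\ge0$, so the surface steepens at every point. Hence
\begin{equation}\label{monotone}
j''(g_x)\,g_{xt}\le0 .
\end{equation}

\medskip\noindent
{\em Correction to an exact solution.} The linearization of (\ref{oned}) at $g$ is $\partial_t+A$, where $A\phi=\phi_{xxxx}+(j'(g_x)\phi_x)_x$ is symmetric. We use a commutator argument familiar from the theory of backward uniqueness and local solvability \cite{AN}. Let $\chi$ be smooth, $2\pi L$-periodic in $x$, and compactly supported in $-1<t<T$. In the space-time $L^2$ norm, integration by parts and (\ref{monotone}) give
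\[
\|(-\partial_t+A)\chi\|_2^2=\|\chi_t\|_2^2+\|A\chi\|_2^2-\iint j''(g_x)g_{xt}\,\chi_x^2
\ \ge\ T^{-2}\|\chi\|_2^2 .
\]
For $Q\in L^2$ the functional $(-\partial_t+A)\chi\mapsto\iint Q\chi$ therefore has norm at most $T\|Q\|_2$. The Riesz theorem provides a weak solution $\phi=\mathcal GQ$ of $(\partial_t+A)\phi=Q$, linear in $Q$, with $\|\phi\|_2\le T\|Q\|_2$. No initial value is prescribed, which is why no exponential factor appears.

Write this equation as
\[
(\partial_t+\partial_x^4+1)\phi=Q+\phi-(j'(g_x)\phi_x)_x .
\]
For zero initial data, the inverse of the operator on the left maps $L^2_tH^k$ into $L^2_tH^{k+4}\cap C_tH^{k+2}$, with bounds independent of $L$ and $T$. Multiply $\phi$ by cutoffs in time that rise from $0$ to $1$ within $(-1,0)$, and apply this fact with $k=-2$ and then with $k=0$. We obtain
\[
\|\mathcal GQ\|_Z\le CT\|Q\|_2,\qquad Z=L^2(0,T;H^4)\cap C([0,T];H^2),
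\]
where a function $Q$ given on $(0,T)$ is extended by zero.

The surface $h=g+\phi$ solves (\ref{oned}) on $[0,T]$ if
\[
\phi=-\mathcal G[\mathcal R+\mathcal N(\phi)_x],\qquad
\mathcal N(\phi)=j(g_x+\phi_x)-j(g_x)-j'(g_x)\phi_x .
\]
Since $\sup|\phi_x|\le C\|\phi\|_Z$, on the unit ball of $Z$ we have
\[
\|\mathcal N(\phi)_x-\mathcal N(\tilde\phi)_x\|_2\le C(\|\phi\|_Z+\|\tilde\phi\|_Z)\|\phi-\tilde\phi\|_Z .
\]
As $T\le L^3$, the fixed point map is a contraction of the ball $\|\phi\|_Z\le e^{-L/8}$ when $T$ is large.

At $t=0$ we have $e^{-\lambda\tau}\le T^{-3/2}$. The exact solution therefore starts with $|h|,|h_x|,\kappa\le1/T$. Its slope stays below $1$, and (\ref{profile}) gives
\begin{equation}\label{fast1}
\xi(t)\ge w(t)\ge c\,(T/\log T)^{1/2}\qquad\text{for }T-L^2\le t\le T .
\end{equation}

\medskip\noindent
{\em Fast growth at all times.} Let $h_n$ be the solution just constructed for $T_n=e^{\sqrt n/2}$. Its window in (\ref{fast1}) contains $[T_{n-1},T_n]$. Fix a large constant $n_0$ and any $n_1>n_0$. On a circle of length $N$, choose disjoint arcs of lengths $n^{-3/2}N$ for $n_0\le n\le n_1$. Let $h$ start from $h_n(\cdot,0)$ on the $n$th arc, smoothly cut off within unit distance of its ends, and from zero elsewhere.

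We let $N\to\infty$ at fixed $n_1$. By (\ref{interp}), (\ref{width}) and the decrease of $E$, the quantities $\av{h^2}$, $s$, $\kappa$ and $\av{|j(h_x)|}$ are bounded for $t\le T_{n_1}$, uniformly in $N$. In particular $\sup h^2\le\av{h^2}+2N\av{|hh_x|}=O(N)$.

Let $\zeta$ now be a cutoff on the scale $N$, equal to $1$ on the middle half of the $n$th arc and supported in its middle three quarters. For $\phi=h-h_n$ and $t\le T_n$, the inequality $j'\le1$ gives
\begin{align*}
\tfrac12\partial_t\av{\zeta^2\phi^2}
&\le-\av{\zeta^2\phi_{xx}^2}+\av{\zeta^2\phi_x^2}+O(N^{-1/2})\\
&\le\tfrac14\av{\zeta^2\phi^2}+O(N^{-1/2}),
\end{align*}
where the error collects the terms with derivatives of $\zeta$. Initially $\zeta\phi=0$, so $\av{\zeta^2\phi^2}\to0$ uniformly for $t\le T_n$. For large $N$ and $T_{n-1}\le t\le T_n$, the middle of the $n$th arc thus contributes at least $cn^{-3/2}T_n/\log T_n$ to $w^2$. Here $n^{-3/2}=(2\log T_n)^{-3}$.

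We conclude the following. {\em There are constants $c$ and $t_0$ such that, for every $T$, some periodic solution of (\ref{pde}) with $|h|,|\nabla h|,\kappa\le1$ initially satisfies}
\begin{equation}\label{fast2}
w(t)\ge c\,t^{1/2}(\log t)^{-2}\qquad\text{\em for all }t_0\le t\le T .
\end{equation}
No bound $w\le Ct^\beta$ with $\beta<1/2$ can therefore hold for all such solutions uniformly in the system size, even after averaging over time. In model (ii) the slope $s$ is bounded by the energy, so the same is true of $\xi$.

\section{Conclusions}

We have supplemented the upper bounds of \cite{RK,LL} by lower bounds. To our knowledge, (\ref{main1})--(\ref{main3}) give the first proof of power law coarsening in a model of mound formation on a two-dimensional substrate. They also show that, with noise, the logarithmic decay of the energy allowed by \cite{LL} is its true order.

Rost and Krug used the meandering instability to limit the size of a mound of given slope. Here it shows that a pattern of given slope cannot persist. This is close in spirit to the phase diffusion analysis of \cite{BMP}, but (\ref{unstable}) requires neither periodicity nor stationarity of the pattern.

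For the noiseless equation, the one bound that \cite{RK} obtained without assumptions is optimal. In particular the $t^{1/3}$ law for the width in model (ii) is not a universal upper bound. The solutions of Section 4 are finely tuned and unstable, and they retain a high energy. They conflict neither with the theorem of \cite{KY} and the bound (\ref{avg}), nor with simulations from random initial data. They show that a proof of $\beta<1/2$ must use genericity or noise.

Our inequalities do not yet give the expected equalities $\alpha=1/4$ and $z=4$. Heuristically, (\ref{key}) counts one unstable mode per area $s^2$, with growth rate $s^{-4}$, and credits it with the thermal energy $\eps$. A merger of two mounds should release an energy of order $s^2$, which would turn $t^{1/6}$ into $t^{1/4}$. The lower bounds also rely on the lattice cutoff and on the sign of $\tr a$, which changes at large slopes for $\gamma>1$ and in model (ii). Lower bounds for those currents remain open, as do lower bounds when only the initial surface is random.

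\end{document}
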